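\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Taming without compatibility]{Taming without compatibility in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson's tamed-to-compatible conjecture was recently proved for smooth almost complex structures on closed $4$-manifolds. We show that it becomes false if either compactness or smoothness is given up. There is a smooth almost complex structure on $\R^4$ which is tamed by the standard symplectic form and is compatible with no symplectic form, and every noncompact almost complex $4$-manifold carries a similar example. Every symplectic $4$-manifold, closed or not, has tame structures of any H\"older exponent less than $1$ that admit no continuous compatible form. We also prove that two versions of the conjecture survive. A taming form of finite volume always yields a compatible current, with a mass bound independent of the almost complex structure, and a smooth tamed structure has a compatible form near every compact set.
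\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The tamed-to-compatible problem}
Let $J$ be an almost complex structure on a $4$-manifold $M$. A $2$-form $\om$ \emph{tames} $J$ if $\om(v,Jv)>0$ for all $v\neq0$, and is \emph{compatible} with $J$ if it is moreover $J$-invariant. In their repair of the tame inflation lemma, Chakravarthy, Payette and Pinsonnault~\cite{CPP} show that a taming symplectic form can be made compatible along any embedded $J$-holomorphic curve. Their proof takes place near the curve, and they view the result as an infinitesimal case of a question of Donaldson~\cite{Don}. That question has since been answered.

\begin{theorem}[OpenAI~\cite{OAI}]\label{thm:closed}
A smooth almost complex structure on a closed $4$-manifold that is tamed by a symplectic form is compatible with a symplectic form.
\end{theorem}

Compatible forms also exist near each point of any smooth almost complex $4$-manifold~\cite{Lej}. It is therefore natural to ask whether taming implies compatibility on all $4$-manifolds. Our main result is that it does not, even in the simplest case.

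\begin{theorem}[Noncompact counterexamples]\label{thm:open}
There is a smooth almost complex structure on $\R^4$ that is tamed by the standard symplectic form and is compatible with no symplectic form.

Moreover, every almost complex structure on a connected noncompact $4$-manifold is homotopic to a smooth one that is tamed by an exact symplectic form and is compatible with no symplectic form.
\end{theorem}

On closed manifolds, the same mechanism breaks Theorem~\ref{thm:closed} just below Lipschitz regularity.

\begin{theorem}[H\"older counterexamples]\label{thm:holder}
Let $(M,\om)$ be any symplectic $4$-manifold, let $U\subset M$ be open and nonempty, and let $0<\nu<1$. There is an $\om$-tame almost complex structure $J$ of class $C^\nu$, smooth outside a compact subset of $U$, such that no continuous closed $2$-form on $U$ is compatible with $J$.
\end{theorem}

We turn to what remains true. Write $\gamma=\gamma^++\gamma^-$ for the splitting of a $2$-form into its $J$-invariant and $J$-anti-invariant parts, and call $\gamma$ \emph{semipositive} if $\gamma(v,Jv)\geq0$ for all $v$. A \emph{compatible current} is a closed $2$-current $\eta$ of order zero which vanishes on anti-invariant forms and which dominates some continuous compatible form $\eta_0$, not necessarily closed. The last condition means that $\eta(\gamma)\geq\int\eta_0\wedge\gamma$ for all semipositive test forms $\gamma$. Compatible symplectic forms are examples. The structures of Theorem~\ref{thm:open} do not even admit compatible currents, and infinite volume is the reason.

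\begin{theorem}[Finite volume]\label{thm:volume}
Let $J$ be a continuous almost complex structure on a $4$-manifold $M$, tamed by a symplectic form $\om$ with $\int_M\om^2<\infty$. Then $J$ has a compatible current $\eta$ that dominates $\om^+$ and satisfies
\[
\int_M\eta\wedge\om^+\leq2\int_M\om^2 .
\]
\end{theorem}

The failure in Theorem~\ref{thm:open} is also invisible on compact sets.

\begin{theorem}[Compact subsets and cylindrical ends]\label{thm:compact}
Let $J$ be a smooth almost complex structure on a connected $4$-manifold $M$, tamed by a symplectic form.
\begin{enumerate}[(a)]
\item Every compact subset of $M$ has a neighborhood carrying a $J$-compatible symplectic form.
\item Suppose that $M$ is the union of a compact manifold and an end $[0,\infty)\times Y$, where $Y$ has a contact form $\alpha$. Suppose that on the end $J\partial_s$ is the Reeb field, and $J$ preserves $\ker\alpha$ and is compatible with $d\alpha$ on it. Then $J$ is compatible with a symplectic form on $M$.
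\end{enumerate}
\end{theorem}

The proofs of Theorems~\ref{thm:open}, \ref{thm:holder} and~\ref{thm:volume} are independent of~\cite{OAI}. Theorem~\ref{thm:compact} is a short deduction from the main step of that paper. We do not know whether the current of Theorem~\ref{thm:volume} can be chosen smooth when $J$ is smooth and $M$ is noncompact, nor whether Theorem~\ref{thm:closed} holds for Lipschitz structures.

\begin{remark}
Earlier cases of Theorem~\ref{thm:closed} are due to Gromov~\cite{Gro} for $\C P^2$, to Taubes~\cite{Tau} for generic $J$ when $b_2^+=1$, to Li and Zhang~\cite{LZ09,LZ15} for complex surfaces and some rational manifolds, and to Tan, Wang, Zhou and Zhu~\cite{TWZZ} under a cohomological hypothesis. In higher dimensions there are local obstructions to compatibility~\cite{Bry,Lej}. We know of no earlier counterexample in dimension four. Duality between positive currents and positive closed forms goes back to Sullivan~\cite{Sul} and Harvey--Lawson~\cite{HL}, and the proof of Theorem~\ref{thm:volume} uses it in the manner of Lamari~\cite{Lam}. Pathological holomorphic curves for H\"older structures appear in~\cite{IPR,Ros}. The tilting of $J$ in Lemma~\ref{lem:crossing} is similar in spirit to the deformation of Lee and Parker~\cite{LP}.
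\end{remark}

\subsection{Overview of the argument}
A compactly supported exact form $S$ that is semipositive with $S^+\neq0$ would exclude compatible forms. It need not exclude taming forms, since these can pair negatively with $S^-$. However, $S^-\ne0$ forces $S\wedge S>0$ somewhere, whereas $\int S\wedge S=0$. So $S\wedge S$ must also be negative somewhere, and this contradicts semipositivity.

We take for $S$ a weighted sum of Thom forms of two tori that cross once positively and once negatively. The positive crossing supplies the anti-invariant part (Section~\ref{sec:prelim}), and the negative crossing is the only defect (Section~\ref{sec:model}). A H\"older structure can absorb this defect (Section~\ref{sec:holder}). On $\R^4$ we use larger and larger copies of the tori, all having their negative crossing near the origin, and we let the weight of the second torus tend to zero (Section~\ref{sec:open}). Section~\ref{sec:positive} proves the positive results.

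\section{Preliminary considerations}\label{sec:prelim}

\subsection{Positivity}
In dimension four, invariant and anti-invariant forms are orthogonal for the wedge product, and this product is positive definite on anti-invariant forms. If $\gamma$ is semipositive and $\eta$ is semipositive and invariant, then $\eta\wedge\gamma\geq0$. All three facts are checked in a unitary basis.

For a complex function $z$ we write $dA_z=\frac i2dz\wedge d\bar z$. On $\C^2$ we use the form
\[
\beta=-\im(dz\wedge dw),\qquad \beta^2=2\,dA_z\wedge dA_w .
\]
It is linearly isomorphic to the standard symplectic form. It is anti-invariant for the usual complex structure, so complex lines are $\beta$-Lagrangian.

\subsection{Choosing tame structures}\label{sec:choosing}
The tame complex structures on a $4$-dimensional symplectic vector space form a contractible manifold, which the Cayley transform identifies with a convex open set~\cite{MS}. Those that preserve a given symplectic plane also form a contractible manifold. Indeed, they are described by compatible structures on the plane and on its symplectic orthogonal, together with a skew part of norm less than $2$; see~\cite[\S2]{CPP}.

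Consequently, given a field of symplectic planes along a closed set, there is a tame $J$ preserving it, and any admissible choice already made near a closed subset can be kept. Suppose that the planes are tangent to the fibers of a submersion $u$ to $\C$, and that $\om\wedge dA_u>0$. Then $f(u)\,dA_u$ is semipositive for this $J$ whenever $f\geq0$.

\subsection{A positive crossing}
The next lemma allows two families of surfaces to have negative area at a place where they cross, while the sum of their Thom forms stays semipositive.

\begin{lemma}\label{lem:crossing}
Let $D_0\subset D_1\subset D$ be concentric closed discs in $\C$ of distinct radii. Let $a,a'$ be smooth real functions on $D$, positive outside $D_0$. There is a constant $C$ such that, for all small $\eps>0$, the form
\[
\om=-\im(dZ\wedge dW)+\eps\big(a(Z)\,dA_Z+a'(W)\,dA_W\big)
\]
on $D\times D$ tames a smooth almost complex structure $J$ with the following properties.
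\begin{enumerate}[(i)]
\item The planes $\{W=\mathrm{const}\}$ are complex where $Z\notin D_1$, and the planes $\{Z=\mathrm{const}\}$ are complex where $W\notin D_1$.
\item The form $g(Z)\,dA_Z+f(W)\,dA_W$ is semipositive whenever $f,g\geq0$ satisfy
\[
\min_{D_1}g\geq C\eps^2\max_Df\qquad\text{and}\qquad\min_{D_1}f\geq C\eps^2\max_Dg .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $\theta\geq0$, supported in $D_1$, with $a+2\theta>0$ and $a'+2\theta>0$ on $D$. Put $b=\eps\theta(Z)$ and $b'=\eps\theta(W)$. Define $J$ by declaring that
\[
p=dZ+b'\,d\overline W\qquad\text{and}\qquad q=dW-b\,d\overline Z
\]
have type $(1,0)$. Property (i) is immediate. With $m=1+bb'$ we have $m\,dZ=p-b'\bar q$ and $m\,dW=q+b\bar p$. Abbreviating $|p(v)|$ and $|q(v)|$ to $|p|$ and $|q|$, we obtain
\begin{gather*}
m^2\,dA_Z(v,Jv)=|p|^2-b'^2|q|^2,\qquad m^2\,dA_W(v,Jv)=|q|^2-b^2|p|^2,\\
-m^2\,\im(dZ\wedge dW)(v,Jv)=2b|p|^2+2b'|q|^2 .
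\end{gather*}
Hence
\[
m^2\om(v,Jv)=\eps\big(a+2\theta(Z)-a'b^2\big)|p|^2+\eps\big(a'+2\theta(W)-ab'^2\big)|q|^2,
\]
which is positive for $v\ne0$ when $\eps$ is small. For the form in (ii), the corresponding expression is $(g-fb^2)|p|^2+(f-gb'^2)|q|^2$. Since $b=0$ for $Z\notin D_1$ and $b'=0$ for $W\notin D_1$, we may take $C=\max\theta^2$.
\end{proof}

\section{Two Lagrangian tori}\label{sec:model}

We work in $(\C^2,\beta)$. Orient $\Pi=\{w=0\}$ by $dA_z$ and $\Pi'=\{z=0\}$ by $-dA_w$. These Lagrangian planes cross \emph{negatively} at the origin. They are exchanged, with their orientations, by the symplectic involution $\Phi(z,w)=(\bar w,\bar z)$.

\subsection{The configuration}

\begin{lemma}\label{lem:tori}
There are oriented embedded Lagrangian tori $L,L'$ and closed discs $\Delta\subset L$, $\Delta'\subset L'$ with the following properties.
\begin{enumerate}[(a)]
\item For some $r>0$, the torus $L$ contains a graph $\{w=h(z),\ |z|\leq2r\}$, oriented as $\Pi$, whose part over $|z|\leq r$ is $\Delta$. Here $h=0$ near $0$ and $\re h\geq0$. On $L\setminus\Int\Delta$ we have $\re w>0$.
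\item $L\cap\Pi'$ consists of $0$ and one other point $x$. Near $x$, the torus $L$ is a plane parallel to $\Pi$, and it crosses $\Pi'$ positively.
\item The pair $(\Phi(L'),\Phi(\Delta'))$ also satisfies (a) and (b). We call $x'$ the second point of $L'\cap\Pi$.
\item $L\cap L'$ consists of $0$ and one positive transverse crossing $y\notin\Pi\cup\Pi'\cup\Delta\cup\Delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the usual K\"ahler form, the torus $\{|\zeta_1|=|\zeta_2|=1\}$ meets the Lagrangian plane $\{\zeta_2=\bar\zeta_1+1\}$ transversely in two points. After an affine symplectic change of coordinates we get a Lagrangian torus $L_1\subset(\C^2,\beta)$ meeting $\Pi'$ transversely at $0$ and at $x=(0,w_*)$, with $w_*>0$. Over a small disc in $\Pi$ it consists of two Lagrangian graphs. Cutting off the nonlinear parts of their generating functions, we arrange that
\[
L_1\cap\{|z|\leq2\rho\}=\{|z|\leq2\rho\}\times\{0,w_*\}
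\]
for some $\rho>0$. Orient $L_1$ so that the lower sheet is oriented as $\Pi$. The crossing at $x$ is then positive, because the total intersection number with $\Pi'$ is zero.

Fix any $r<\rho/2$. Let $k\geq0$ be a smooth function of $z=z_1+iz_2$ that vanishes near $0$, is positive for $|z|\geq r/2$, and is large for $|z|\geq2\rho$. Put $G=\int_0^{z_2}k(z_1,s)\,ds$ and define $h$ by $\im(h\,dz)=dG$. Then $\re h=k$, and the shear $(z,w)\mapsto(z,w+h(z))$ is symplectic. The image $L$ of $L_1$ satisfies (a) and (b). Note that $h$ can be made as $C^1$-small as we wish on $\{|z|\leq\rho\}$.

Apply the same construction to a large dilate of $L_1$, with radius $\tilde r<w_*/2$ in place of $r$, and let $L'$ be the image of the result under $\Phi$. In a ball containing $L$, the torus $L'$ is a graph over $\Pi'$. This graph is as $C^1$-close to $\Pi'$ as we wish, equals $\Pi'$ near $0$, and has $\re z>0$ near $x$. So it meets $L$ at $0$ and at one point $y$ near $x$, and (d) holds.
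\end{proof}

\subsection{Charts}\label{sec:charts}
At each of $x,x',y$ choose centered coordinates $(Z,W)$ with $\beta=-\im(dZ\wedge dW)$, such that the unprimed surface ($L$ or $\Pi$) is $\{W=0\}$, oriented by $dA_Z$, and the primed surface is $\{Z=0\}$, oriented by $dA_W$. At $y$ we use the normal form for two transverse Lagrangians. At $x=(0,w_*)$ we take $(Z,W)=(\bar z,\overline{w_*-w})$, and at $x'=(z_*,0)$ we take $(Z,W)=(z-z_*,w)$.

Pulling back the coordinate $1$-form of a large flat torus by a suitable diffeomorphism, we get a closed complex $1$-form $\psi_0$ on $L$ with $\frac i2\psi_0\wedge\bar\psi_0>0$. We may assume that $\psi_0=dz$ on the graph in Lemma~\ref{lem:tori}(a), and that $\psi_0=dZ$ near $x$ and $y$. Identify $L\times\C$ with $T^*L$ by $(p,v)\mapsto\im(v\psi_0)$. Weinstein's theorem gives a tubular neighborhood of $L$, with projection $\pi$ to $L$ and fiber coordinate $v$, on which
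\[
\beta=-\im(\psi_0\wedge dv).
\]
We choose it so that $(\pi,v)=(z,w-h(z))$ over the graph, and $(\pi,v)=(Z,W)$ near $x$ and $y$.

Every object attached to $L$ has a primed counterpart attached to $L'$. Over the graph in $L'$ it is defined by means of $\Phi$. Near $x'$ and $y$ we use $(\pi',v')=(W,-Z)$.

Choose compactly supported cutoff functions $\kappa,\kappa'$ equal to $1$ near $L,L'$. We take their supports so thin that the following statements and their primed versions hold:
\begin{itemize}
\item $\re w>0$ on the part of $\supp\kappa$ lying over $L\setminus\Int\Delta$;
\item $\supp\kappa$ meets $\Pi'$ only in small neighborhoods of $0$ and $x$;
\item $\supp\kappa$ meets $\supp\kappa'$ only in small neighborhoods of $0$ and $y$.
\end{itemize}

\subsection{Leaves}\label{sec:leaves}
Let $\phi$ vanish on $[0,r]$, have positive derivative on $(r,\infty)$, and equal the identity on $[3r/2,\infty)$. Put $c(z)=\phi(|z|)z/|z|$. Let $\psi$ be the closed $1$-form on $L$ that equals $dc$ on the graph and $\psi_0$ elsewhere. For small $r_0<1/3$, small $t\geq0$ and $|u|\leq r_0$, define the Lagrangian \emph{leaf}
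\[
\Sigma_{t,u}=\text{graph of }\im\big(u\psi+t(1+u)\psi_0\big),\qquad X_t=\bigcup_{|u|\leq r_0}\Sigma_{t,u}.
\]
We orient the leaves as $L$. They are given by
\begin{equation}\label{eq:leaves}
w=h(z)+t(1+u)\quad\text{over }\Delta,\qquad W=(1+t)u+t\quad\text{near $x$ and $y$}.
\end{equation}
The map $z\mapsto c(z)+tz$ has positive Jacobian, except on $\Delta$ when $t=0$. Thus for $t>0$ the leaves foliate the tube $X_t$, and $u$ is a submersion on it, with $dA_u$ positive on the fibers of $\pi$. For $t=0$ the leaves coincide over $\Delta$, and foliate the rest of $X_0$.

Let $D_0,D_1,D$ be the closed discs of radii $r_0/4$, $r_0/2$, $2r_0$ about $0$. Let $Q=D\times D$ be the corresponding box in the coordinates at $y$. We regard $D_0$ also as a disc in $L$ and in $L'$. We take $r_0$ and $t$ so small that $\kappa=1$ near $X_t\cup Q$ and $\kappa'=1$ near $X_t'\cup Q$. Then $X_t$ and $X_t'$ meet only near $0$ and inside $Q$. Fix a smooth $f\geq0$, supported in $\{|u|<r_0\}$ and positive on $\{|u|\leq3r_0/4\}$.

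The primed leaves, and the planes parallel and close to $\Pi'$, meet $\supp\kappa$ only along fibers of $\pi$. Therefore, for any $1$-form $\alpha$ on $L$,
\begin{equation}\label{eq:vanish}
\kappa\,\pi^*\alpha\ \text{ restricts to zero on all these surfaces.}
\end{equation}
The same holds with primes exchanged.

\section{H\"older structures}\label{sec:holder}

We prove Theorem~\ref{thm:holder}. Fix an even integer $k\geq2$ with $k/(k+2)\geq\nu$. Take $t=0$, and take $\phi(s)=(s-r)^{k+2}$ for $s$ slightly larger than $r$, with $\phi$ smooth elsewhere. Do the same for $L'$. The leaves are then of class $C^k$. Write $X=X_0$ and $X'=X'_0$.

\subsection{The symplectic form}
Choose a $1$-form $\alpha$ on $L$ with $d\alpha>0$ outside $D_0$, and likewise $\alpha'$ on $L'$. For small $\eps>0$, the form
\[
\om=\beta+\eps\,d\big(\kappa\,\pi^*\alpha+\kappa'\,\pi'^*\alpha'\big)
\]
is symplectic. By~\eqref{eq:vanish}, it restricts to $\eps\pi^*d\alpha$ on the unprimed leaves and to $\eps\pi'^*d\alpha'$ on the primed ones. So it is positive on all leaves outside $Q$. On $Q$ it has the form required in Lemma~\ref{lem:crossing}. We fix $\eps$ so small that the lemma applies and that (ii) holds for the densities $f(W)$ and $f(-Z)$.

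By Moser's argument, a compactly supported diffeomorphism carries $\om$ to $\beta$. After a dilation, the whole construction therefore fits into a Darboux ball in $U$, and it suffices to work with this $\om$.

\subsection{The negative crossing}
Near $0$, the set $X\cup X'$ is just $L\cup L'$. Choose Darboux coordinates with $\om=dA_{\zeta_1}+dA_{\zeta_2}$ and $L=\{\zeta_2=0\}$. On $T_0L'$ the form $\om$ is positive and $dA_{\zeta_2}$ is negative. So $L'$ is locally a graph $\zeta_2=H(\zeta_1)$, with $-1<\det DH(0)<0$.

In a small ball, replace this graph by $\zeta_2=\varrho(|\zeta_1|)H(\zeta_1)$. Here $\varrho$ is nondecreasing, is a positive multiple of $s^k$ near $s=0$, equals $1$ for $s\geq s_0$, and has $s\varrho'(s)$ uniformly small. A logarithmic cutoff provides such a function for any $s_0>0$. The Jacobian of the new graph is $\varrho^2\det DH+O(s\varrho')>-1$, so it is symplectic. It still meets $L$ only at $0$, but is now tangent to $L$ there, with the same orientation. We make this change in all the primed leaves and keep the notation.

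\subsection{Regularity of the tangent planes}
Outside $\Int Q$, the tangent planes to the leaves now form a single field $\xi$ of symplectic planes on $X\cup X'$. It is smooth except at $0$ and along $\partial\Delta\cup\partial\Delta'$. We claim that it is of class $C^\nu$.

Near $0$, the point of $L'$ over $\zeta_1$ has slope $O(|\zeta_1|^k)$, and its distance from $L$ is comparable to $|\zeta_1|^{k+1}$. This gives the exponent $k/(k+1)$.

Near $\partial\Delta$, the leaves are $v=A(z)u$, where the real matrix $A$ is the transpose of $Dc$ up to fixed isometries. Put $\delta=\max(|z|-r,0)$. Then $|DA|\lesssim\delta^k$ and $|D^2A|\lesssim1$, and $|A^{-1}|\lesssim\delta^{-k-2}$ where $\delta>0$. The slope of a leaf is $(DA)u$. Consider two points of $X$ at a small distance $\ell$, and let $\delta$ be the larger of their two values. If $\delta^{k+2}\leq\ell$, both slopes are $O(\ell^{k/(k+2)})$. Otherwise both values are comparable to $\delta$, and the parameters $u$ differ by $O(\ell\delta^{-k-2})$. The slopes then differ by $O(\ell\delta^{-2})=O(\ell^{k/(k+2)})$. The same estimate holds near $\partial\Delta'$, which proves the claim.

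\subsection{Proof of Theorem~\ref{thm:holder}}
Define $J$ on $Q$ by Lemma~\ref{lem:crossing}. Near the singular set of $\xi$ in $X\cup X'$, let $J$ be the positive rotation by a right angle in $\xi$ and in its $\om$-orthogonal, for a fixed smooth metric. This structure is tame and of class $C^\nu$. By Section~\ref{sec:choosing} and Lemma~\ref{lem:crossing}(i), these choices extend over the rest of $X\cup X'$ so as to preserve $\xi$. Working in a Cayley chart, extend the result to a $C^\nu$ structure on a neighborhood, and interpolate with a smooth tame structure outside.

Suppose that $\eta$ is a continuous compatible form on $U$, closed in the sense of distributions. Every leaf is a closed surface in a ball. Mollification and Stokes' theorem give
\[
0=\int f(u)\Big(\int_{\Sigma_{0,u}}\eta+\int_{\Sigma'_{0,u}}\eta\Big)dA_u .
\]
The parts of the leaves outside $Q$ are $J$-holomorphic, so their contribution is strictly positive. The parts in $Q$ contribute
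\[
\int_Q\eta\wedge\big(f(W)\,dA_W+f(-Z)\,dA_Z\big),
\]
which is nonnegative by Lemma~\ref{lem:crossing}(ii). This is a contradiction.\qed

\section{Smooth structures on noncompact manifolds}\label{sec:open}

We prove Theorem~\ref{thm:open}. The function $\phi$ of Section~\ref{sec:leaves} is now smooth, and the tori are those of Lemma~\ref{lem:tori}, without the modification of Section~\ref{sec:holder}.

\subsection{Setup}
Let $B_0$ be a small closed ball about $0$ in which $L=\Pi$ and $L'=\Pi'$. We require $B_0$ to miss the parts of $\supp\kappa$ and $\supp\kappa'$ over $L\setminus\Int\Delta$ and $L'\setminus\Int\Delta'$. Choose $\lambda>4$ with $\supp\kappa\cup\supp\kappa'\subset\Int\lambda B_0$. Let $m_n$ be the dilation by $\lambda^n$, and let $B$ be the closed unit ball.

Put $E=\Pi\cup\bigcup_{n\in\Z}\lambda^n\Delta$, and define $E'$ similarly. By Lemma~\ref{lem:tori} and the choice of $\lambda$, the sets $E\setminus\{0\}$ and $E'\setminus\{0\}$ are disjoint, closed in $\C^2\setminus\{0\}$, invariant under $m_1$, and do not contain $y$. The quotient of $\C^2\setminus\{0\}$ by $m_1$ is compact. So there are $m_1$-invariant cutoff functions $\chi_\infty,\chi'_\infty$ on $\C^2\setminus\{0\}$, equal to $1$ near these two sets, whose supports are disjoint and miss $y$. Modify them inside $B$ to get smooth functions $\chi,\chi'$ on $\C^2$, equal to $1$ near $\Pi$ and $\Pi'$ respectively.

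Let $\Delta^+\subset L$ be a slightly larger disc than $\Delta$, such that $\chi_\infty=1$ near $\Delta^+\setminus\{0\}$. Now fix $r_0$ so small that, for small $t$, we have $\chi_\infty=1$ near the part of $X_t\setminus\Int B_0$ over $\Delta^+$. We require the primed version as well, and that $Q$ miss the supports of $\chi_\infty$ and $\chi'_\infty$.

\subsection{The tubes}
For $n\geq n_0$, where $n_0$ is large, put
\[
t_n=(2\lambda)^{-n},\qquad T_n=m_n(X_{t_n}),\qquad T'_n=m_n(X'_{t_n}),\qquad Q_n=m_n(Q).
\]
By~\eqref{eq:leaves}, inside $\lambda^nB_0$ the leaves of $T_n$ are the planes $w=2^{-n}(1+u)$. On all of $T_n$ we have $\re w\geq2^{-n}(1-r_0)$. If $j>n$, then $T_n\subset\lambda^jB_0$, and in this ball $\re w\leq2^{-j}(1+r_0)$ on $T_j$. Since $r_0<1/3$, the tubes $T_n$ are pairwise disjoint.

The tubes accumulate only on $\Pi$. The sets $T_n\setminus\Int\lambda^nB_0$ form a locally finite family disjoint from $\Pi$. Hence the set
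\[
T=\Pi\cup\bigcup_{n\geq n_0}T_n
\]
is closed, and the tangent planes to $\Pi$ and to the leaves extend to a smooth plane field $\xi$ near $T$. Define $T'$ and $\xi'$ in the same way. The intersection $T\cap T'$ lies in the interior of $B$, in the boxes $Q_n$, and in the dilated charts at the points $\lambda^nx$ and $\lambda^nx'$. In these last charts, $\xi$ and $\xi'$ are the two coordinate plane fields.

\subsection{The symplectic form}
Let
\[
\alpha_0=\frac{\im(\bar z\,dz)}{1+|z|^2},\qquad d\alpha_0=\frac{2\,dA_z}{(1+|z|^2)^2},\qquad\gamma_0=\chi\,\alpha_0+\chi'\,\Phi^*\alpha_0 .
\]
Choose a $1$-form $\alpha$ on $L$ that vanishes on $\Delta$ and has $d\alpha>0$ outside $\Delta\cup D_0$. Choose $\alpha'$ on $L'$ likewise. Put
\[
\gamma_1=\kappa\,\pi^*\alpha+\kappa'\,\pi'^*\alpha',\qquad\gamma=\gamma_0+C_1\sum_{n\geq0}(m_n)_*\gamma_1 .
\]
The supports of the terms of the sum lie in the disjoint shells $\Int(\lambda^{n+1}B_0)\setminus\lambda^nB_0$. Both $\gamma$ and $d\gamma$ are bounded on $\C^2$.

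\begin{lemma}\label{lem:positive}
If $C_1$ and $n_0$ are large, then $d\gamma$ is positive on $\xi$ along $T\setminus\bigcup\Int Q_n$, and on $\xi'$ along $T'\setminus\bigcup\Int Q_n$.
\end{lemma}

\begin{proof}
We treat $\xi$; the other case is symmetric. Consider a leaf of $T_n$. The terms of the sum of index greater than $n$ vanish near it. On the support of a term of smaller index, the leaf is a plane parallel and close to $\Pi$. Such a plane misses the support of the unprimed part, where $\re w>0$, and the primed part restricts to zero on it by~\eqref{eq:vanish}. In the term of index $n$, the primed part again restricts to zero. After pulling back by $m_n$, the restriction of $d\gamma$ to the leaf is therefore
\[
m_n^*d\gamma_0+C_1\pi^*d\alpha .
\]

Over $\Delta^+$ the second term is nonnegative. This part of the leaf is a graph over $\Pi$ on which $\chi=1$. Also $\chi'\Phi^*\alpha_0$ restricts to zero on it: outside $B$ because $\chi'=0$, and inside $B$ because $w$ is constant. So the first term is $m_n^*d\alpha_0$, which is positive.

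Over $L\setminus\Int\Delta^+$ and outside $\Int Q$, the form $\pi^*d\alpha$ has a positive lower bound on the leaves, independent of $n$ and $u$. The forms $m_n^*d\gamma_0$ are bounded there uniformly in $n$. Indeed, $\chi_\infty$ is dilation invariant, $|z|$ is comparable to $|(z,w)|$ on its support, and $m_n^*\alpha_0$ is uniformly $C^1$-bounded on compact sets missing $\{z=0\}$. The primed term is bounded in the same way. A large $C_1$ thus gives positivity. Finally, on $\Pi$ itself $d\gamma$ restricts to $d\alpha_0$.
\end{proof}

Fix $\eps>0$ so small that the forms $\beta+s\eps\,d\gamma$, $0\leq s\leq1$, are uniformly nondegenerate, and put
\[
\om=\beta+\eps\,d\gamma .
\]
The Moser vector field of this path is bounded, hence complete. So $(\C^2,\om)$ is symplectomorphic to standard $\R^4$. Since the leaves are $\beta$-Lagrangian, Lemma~\ref{lem:positive} holds for $\om$ as well.

\subsection{The almost complex structure}
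On $Q$ we have
\[
\lambda^{-2n}m_n^*\om=\beta+\eps_n\big(a(Z)\,dA_Z+a'(W)\,dA_W\big),\qquad\eps_n=\eps C_1\lambda^{-2n},
\]
where $a,a'$ are the densities of $d\alpha,d\alpha'$. Increasing $n_0$, we define $J$ on each $Q_n$ by Lemma~\ref{lem:crossing}.

Near the part of $T\cap T'$ in the chart at $\lambda^nx$, the forms that contribute to $\gamma$ are $\Phi^*\alpha_0$ and a dilate of $\pi^*\alpha$, with cutoffs equal to $1$. So $\om$ is a sum of positive multiples of $\beta$, $dA_Z$ and $dA_W$. It tames the complex structure of the coordinates $(Z,W)$, which preserves both $\xi$ and $\xi'$. We take this structure as $J$ there, and do the same at $\lambda^nx'$.

By Section~\ref{sec:choosing} and Lemma~\ref{lem:crossing}(i), these choices extend to a smooth $\om$-tame structure $J$ on $\C^2$ that preserves $\xi$ along $T\setminus\bigcup Q_n$ and preserves $\xi'$ along $T'\setminus(\Int B\cup\bigcup Q_n)$. We impose no condition on $\xi'$ inside $B$, where the negative crossings lie.

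\subsection{Proof of Theorem~\ref{thm:open}}
Let $\tau_n=f(u)\,dA_u$ on $T_n$, extended by zero, and define $\tau_n'$ on $T'_n$ likewise. Put
\[
S_n=\tau_n+\lambda^{-n}\tau'_n .
\]
This form is smooth, closed and compactly supported. It therefore has a compactly supported primitive.

Outside $B\cup Q_n$, both summands are semipositive. On $Q_n$, written in the coordinates of $Q$, the densities of $\tau_n$ and $\tau'_n$ are uniformly bounded. They are also uniformly bounded below on $D_1$, by~\eqref{eq:leaves}. Since $\eps_n^2=O(\lambda^{-4n})$, Lemma~\ref{lem:crossing}(ii) shows that $S_n$ is semipositive on $Q_n$ for large $n$. On $B$ the form $\tau_n$ is semipositive. On $2B$ we have $|\tau'_n|=O(4^n)$.

Suppose that $\eta$ is a compatible current dominating $\eta_0$. Choose a cutoff $0\leq\varphi\leq1$, equal to $1$ near $B$ and supported in $2B$. For large $n$, the forms $(1-\varphi)S_n$ and $\varphi\tau_n$ are semipositive. Since $\eta$ is closed and has order zero,
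\[
0=\eta(S_n)\geq\eta(\varphi\tau_n)+\lambda^{-n}\eta(\varphi\tau'_n)\geq\int\varphi\,\eta_0\wedge\tau_n-O\big((4/\lambda)^n\big).
\]
The right side tends to $\big(\int f\,dA_u\big)\int_\Pi\varphi\,\eta_0$, which is positive because $\Pi$ is $J$-holomorphic in $2B$. This contradiction proves the first assertion.

For the second, note that $T\subset\{\re w\geq0\}$ and $T'\subset\{\re z\geq0\}$. Let $N$ be the complement of the open quadrant $\{\re z<-1,\ \re w<-1\}$, with its corner rounded. Then $N$ is diffeomorphic to a closed half-space and contains $T\cup T'\cup2B$ in its interior, after moving the quadrant further away if necessary. Given a connected noncompact almost complex $4$-manifold $M$, embed $N$ properly in $M$, preserving orientation, as a thin neighborhood of a proper ray. The form $\om$ is exact on $N$. As $N$ is contractible, $\om$ extends to a nondegenerate $2$-form on $M$ in the given homotopy class.

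The condition that a $1$-form have nondegenerate differential is open and invariant under diffeomorphisms. Gromov's $h$-principle for such conditions holds relative to a closed set whenever each component of the complement has an exit to infinity~\cite[Theorem~7.2.4]{EM}. So $\om|_N$ extends to an exact symplectic form on $M$ in the same homotopy class. Extend $J|_N$ to a tame structure. The forms $S_n$ have compactly supported primitives in $\Int N\cong\R^4$, and the argument above applies unchanged.\qed

\section{Existence of compatible forms and currents}\label{sec:positive}

\subsection{Proof of Theorem~\ref{thm:volume}}
Put $V=\int\om^2$ and $V_-=\int(\om^-)^2$, so that $\int(\om^+)^2=V-V_-$. Let $K=V_-+\sqrt{VV_-}$.

Suppose that $S$ is the differential of a compactly supported smooth $1$-form, and that $\Theta=t\om-S$ is semipositive for some $t\geq0$. Stokes' theorem gives $\int\Theta^2=t^2V$ and $\int\Theta\wedge\om=tV$. Since $(\Theta^+)^2\geq0$, we have $\int(\Theta^-)^2\leq t^2V$. By the Cauchy--Schwarz inequality,
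\[
t(V-V_-)-\int S\wedge\om^+=\int\Theta\wedge\om^+=tV-\int\Theta^-\wedge\om^-\leq tV+t\sqrt{VV_-}.
\]
That is,
\begin{equation}\label{eq:dual}
-\int S^+\wedge\om^+\leq Kt .
\end{equation}

On the space of continuous, compactly supported invariant $2$-forms, consider the sublinear functional
\[
p(\gamma)=K\inf\{t\geq0:\ t\om^+-\gamma\text{ is semipositive}\}.
\]
By~\eqref{eq:dual}, the linear functional $S^+\mapsto-\int S^+\wedge\om^+$ is bounded above by $p$ on the subspace of all such $S^+$. The Hahn--Banach theorem extends it to a linear functional $\mu\leq p$. If $\gamma$ is semipositive, then $p(-\gamma)=0$, and so $\mu(\gamma)\geq0$. Also $\mu(\varphi\om^+)\leq K$ for every cutoff $0\leq\varphi\leq1$. Thus
\[
\eta(\gamma)=\int\om^+\wedge\gamma+\mu(\gamma^+)
\]
defines a current of order zero that vanishes on anti-invariant forms and dominates $\om^+$. It vanishes on every $S$, so it is closed. Its mass against $\om^+$ is at most $V-V_-+K=V+\sqrt{VV_-}\leq2V$.\qed

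\subsection{Two quoted results}
The first is the main step of~\cite{OAI}. It is not displayed there as a separate theorem. It is what Sections~2--7 of the version of September~23 establish, in the form $Q=0$. The taming form enters only afterwards, to reach a contradiction.

\begin{theorem}[\cite{OAI}]\label{thm:step}
Let $X$ be a closed connected smooth almost Hermitian $4$-manifold. Let $P$ be the current given by a finite positive measure on the bundle of complex tangent lines. If $P$ vanishes on all smooth closed invariant $2$-forms, then it vanishes on all smooth closed $2$-forms.
\end{theorem}

For the second, fix a Hermitian metric on a connected noncompact almost complex $4$-manifold $M$. The operator $\mathcal L\sigma=(dd^*\sigma)^-$ on anti-invariant forms is formally self-adjoint, and its principal symbol is half that of the Laplacian~\cite{Lej}. It has the unique continuation property~\cite{Aro}. The theorems of Malgrange and Lax~\cite{Mal,Lax} then give two conclusions:
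\begin{enumerate}
\item $\mathcal L$ is surjective on smooth sections;
\item if $N$ is compact and $M\setminus N$ has no relatively compact component, then any solution of $\mathcal L\sigma=0$ near $N$ is a $C^\infty(N)$-limit of global solutions.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:compact}}
By Theorem~\ref{thm:closed}, we may assume that $M$ is noncompact. Let $\om$ tame $J$.

(a) Let $F$ be compact, and let $N$ be a compact connected smooth domain containing $F$ in its interior. Every oriented plane field on a closed oriented $3$-manifold is the boundary of an almost complex $4$-manifold~\cite[Lemma~4.4]{Gom}. Hence $(N,J)$ embeds in a closed connected almost complex manifold $X$, which need not be tamed.

Regard the closed invariant forms on $N$ as functions on the compact space of complex tangent lines over $F$. If none of them is strictly positive, Hahn--Banach separation gives a probability measure on that space which annihilates them all. Let $P$ be the associated current. Theorem~\ref{thm:step}, applied on $X$, shows that $P$ vanishes on exact forms. Solve $\mathcal L\sigma=\om^-$ on $M$. Then $\om-dd^*\sigma$ is closed and invariant, so
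\[
0=P(\om-dd^*\sigma)=P(\om)>0 .
\]
This contradiction shows that some closed invariant form is positive on $F$, and hence near $F$.

(b) Let $N_j$ be the complement of $(j,\infty)\times Y$. By (a) there is a compatible symplectic form near $N_2$. Since the end is a product, it agrees on $N_2$ with a closed form $\eta$ defined on $M$. Solve $\mathcal L\sigma=\eta^-$. Then $\mathcal L\sigma=0$ near $N_1$. Subtracting a global solution, we make $\sigma$ as small as we wish in $C^2(N_1)$. The form $\eta-dd^*\sigma$ is then closed, invariant on $M$, and positive on $N_1$.

On the end, $d(e(s)\alpha)=e'\,ds\wedge\alpha+e\,d\alpha$ is invariant, and it is semipositive when $e,e'\geq0$. Choose such an $e$ vanishing for $s\leq1/2$, with $e$ and $e'$ sufficiently large at each $s\geq1$. Then $\eta-dd^*\sigma+d(e\alpha)$ is a compatible symplectic form on $M$.\qed

\end{document}
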